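\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\DeclareMathOperator{\dKK}{d_{KK}}
\DeclareMathOperator{\drow}{d_{row}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cst}{\mathrm{C}^*}
\newcommand{\Cs}{{\cstar-al\-ge\-bra}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}

\title{Universal Kadison--Kastler constants\\ for the stable rank of \Cs s}
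\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two \Cs s with a common unit are shown to have the same stable rank, finite or infinite, whenever their Kadison--Kastler distance is less than $1/\sqrt3$. For stable rank one the constant can be raised to $2\sqrt2/3$, and half of each constant works for arbitrary \Cs s. Distance less than $1$ does not suffice in general: we construct non-unital \Cs s at distance at most $\sqrt3/2$ whose stable ranks differ. We also show that the row metric is at most twice the Kadison--Kastler metric, and that the factor $2$ is optimal.
\end{abstract}

\noindent
Rieffel's stable rank, \cite{Rie}, assigns to each \Cs{} $A$ a number $\sr(A)$ in $\{1,2,\dots,\infty\}$, which plays the role of a covering dimension. Its definition involves columns of arbitrary length over $A$. The distance $\dKK(A,B)$ of Kadison and Kastler, on the other hand, compares two \Cs s on a Hilbert space one element at a time. It never exceeds $1$, and we ask how large it can be while still forcing $\sr(A)=\sr(B)$.

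Sufficiently close separable nuclear \Cs s are isomorphic, \cite{CSSWW}, but close \Cs s in general need not be, \cite{CC}. The behaviour of the stable rank under perturbations was raised as a problem in \cite[Question~7.3]{CSSW}. Farah and R\o rdam proved in \cite{FR} that each finite value of the stable rank is axiomatizable. They deduced that for each $n$ there is $\ep_n>0$ such that unital \Cs s at distance less than $\ep_n$ have equal stable ranks unless both ranks exceed $n$. Dickson had shown in \cite[\S 2]{Dic} that the distance between the spaces of rows over two unital \Cs s is at most $220$ times the distance between the algebras. Inserting this into the argument of \cite{FR} gives a constant independent of $n$, of the order of $10^{-3}$, although we have not seen this recorded. The existence of such a constant also follows from the solution of the similarity problem in the recent preprint \cite{OAI}, by way of \cite{CCSSWW}. Our proofs use none of these results.

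Our main result, Theorem~\ref{th:main}, says that for \Cs s with a common unit one can take $\ep_n=1/\sqrt3\approx0.577$ for all $n$, and $\ep_1=2\sqrt2/3\approx0.943$. For arbitrary \Cs s it gives the constant $1/(2\sqrt3)$. It also disproves the natural guess that $\dKK(A,B)<1$ always implies $\sr(A)=\sr(B)$, by an example at distance at most $\sqrt3/2\approx0.866$. In particular, the optimal constant for stable rank one is strictly larger for algebras with a common unit than it is in general. We do not determine the optimal constants, and we do not know whether distance less than $1$ suffices when there is a common unit.

The main tool is Lemma~\ref{lm:martingale}, which encodes an isometric column in a unitary-valued martingale. A column of any length can then be moved from one algebra to the other by two rounds of approximating unitaries. The same lemma replaces Dickson's constant $220$ by the optimal constant $2$ (Corollary~\ref{cor:row}).

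We begin with the definitions. For a \Cs{} $A\subseteq B(H)$ we regard the elements $a=(a_1,\dots,a_n)$ of $A^n$ as columns, that is, as operators from $H$ to $H^n$, and we put $|a|=(a^*a)^{1/2}$. If $A$ is unital, then $\lg_n(A)$ denotes the open set of left invertible columns; equivalently, of those $a$ for which $a^*a=\sum_j a_j^*a_j$ is invertible in $A$. This set is invariant under left multiplication by invertible elements of $M_n(A)$ and right multiplication by invertible elements of $A$. One has $\sr(A)\le n$ precisely when $\lg_n(A)$ is dense in $A^n$. For $n=1$ this is equivalent to density of the invertible elements. The stable rank of a non-unital \Cs{} is that of its unitization. See \cite{Rie} for these facts.

For \Cs s $A,B\subseteq B(H)$, the number $\dKK(A,B)$ is the Hausdorff distance between their closed unit balls. The row metric $\drow(A,B)$ of \cite{Dic} is the supremum over $n$ of the Hausdorff distances between the unit balls of $A^n$ and $B^n$; rows and columns give the same number, by taking adjoints. We write $A\subseteq_\gamma B$ if for each contraction $a\in A$ there is $b\in B$ with $\|a-b\|\le\gamma$.

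We let $A^+$ be the \Cs{} on $H\oplus\C$ spanned by $A\oplus0$ and the identity. It is the unitization of $A$ if $A$ is non-unital, and it is isomorphic to $A\oplus\C$ otherwise. In both cases $\sr(A^+)=\sr(A)$.

Two classical facts will be used repeatedly. The first is the Russo--Dye theorem, \cite{RD}: the unit ball of a unital \Cs{} is the closed convex hull of its unitaries. The second is that the angle $\angle(\xi,\eta)=\arccos\re\langle\xi,\eta\rangle$ is a metric on the unit sphere of a Hilbert space.

We also need some notation for martingales. Give $\Omega=\{-1,1\}^n$ the uniform probability measure, with expectation $\E$ and coordinate functions $r_1,\dots,r_n$. A family $z=(z_1,\dots,z_n)$ of functions from $\Omega$ to $B(H)$ is \emph{predictable} if each $z_j$ depends only on $r_1,\dots,r_{j-1}$. To such a family, and to an arbitrary function $s\colon\Omega\to B(H)$, we associate the operators
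\[
T_z\colon H^n\to L^2(\Omega,H),\quad T_z\eta=\sum_{j=1}^n r_jz_j\eta_j,
\qquad\quad
V_s\colon H\to L^2(\Omega,H),\quad V_s\xi=s\xi .
\]
If $z$ and $z'$ are predictable and $j\neq l$, then $\E(r_jr_lz_j^*z_l')=0$, as one sees by averaging first over the coordinate with the larger index. Therefore
\begin{equation}\label{eq:products}
T_z^*T_{z'}=\diag\big(\E(z_j^*z_j')\big)_{j=1}^n,\qquad
V_s^*V_{s'}=\E(s^*s'),\qquad
T_z^*V_s=\big(\E(r_jz_j^*s)\big)_{j=1}^n .
\end{equation}
In particular,
\begin{equation}\label{eq:norms}
\|T_z\|\le\max_{j}\|z_j\|_\infty,\qquad \|V_s\|\le\|s\|_\infty,
\end{equation}
and $T_z$ and $V_s$ are isometries if the functions take unitary values. If the functions take values in a \Cs{} $B$, then $T_z^*V_s$ belongs to $B^n$.

Our first lemma is an operator version of the classical Riesz product $\prod_j(1+i\alpha_jr_j)$, which has constant modulus when the $\alpha_j$ are real. Together with Lemma~\ref{lm:convex} it takes the place of the length two factorization of rows in \cite[\S 2]{Dic}, which was derived from work of Haagerup and Pisier and loses a factor of about $55$ in norm.

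\begin{lemma}\label{lm:martingale}
Let $A\subseteq B(H)$ be a \Cs{} containing the identity, and let $x\in A^n$ be an isometry all of whose entries are invertible. There is a predictable family $u=(u_1,\dots,u_n)$, with values in the unitary group of $A$, such that
\[
s=\sum_{j=1}^n r_ju_jx_j
\]
is unitary at every point of $\Omega$. Consequently $V_s=T_ux$ and $x=T_u^*V_s$.
\end{lemma}

\begin{proof}
We choose the $u_j$ inductively so that, at every point of $\Omega$, the partial sum $s_j=\sum_{l\le j}r_lu_lx_l$ is invertible and $s_j^*s_j=\sum_{l\le j}x_l^*x_l$. Start with $u_1=1$.

For $j\ge2$, take the pointwise polar decomposition $x_js_{j-1}^{-1}=wm$, where $w\in A$ is unitary and $m\in A$ is positive. Put $u_j=iw^*$, which depends only on $r_1,\dots,r_{j-1}$. Then $u_jx_j=ims_{j-1}$, so $s_j=(1+ir_jm)s_{j-1}$. This element is invertible, and
\[
s_j^*s_j=s_{j-1}^*(1+m^2)s_{j-1}=s_{j-1}^*s_{j-1}+x_j^*x_j .
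\]
At the last step, $s=s_n$ is invertible and $s^*s=x^*x=1$. The identity $V_s=T_ux$ is the definition of $s$, and $T_u$ is an isometry.
\end{proof}

\noindent
The restriction to invertible entries is harmless, because of the following column version of the Russo--Dye theorem.

\begin{lemma}\label{lm:convex}
If $A$ is a unital \Cs, then the unit ball of $A^n$ is the closed convex hull of the isometries in $A^n$ all of whose entries are invertible.
\end{lemma}

\begin{proof}
Let $a\in A^n$ with $\|a\|<1$, and put $h_j=\big(a_j^*a_j+(1-a^*a)/n\big)^{1/2}$. Each $h_j$ is invertible, $\sum_jh_j^2=1$, and $\|a_jh_j^{-1}\|\le1$. By the Russo--Dye theorem for $A\oplus\dots\oplus A$, the tuple $(a_jh_j^{-1})_j$ is a limit of convex combinations of tuples $(w_j)_j$ of unitaries. Hence $a$ is a limit of convex combinations of columns $(w_jh_j)_j$, and these are isometries with invertible entries.
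\end{proof}

\noindent
The two lemmas give the best constant in Dickson's theorem. This will not be needed for Theorem~\ref{th:main}, where it pays to estimate angles instead of norms.

\begin{corollary}\label{cor:row}
For all \Cs s $A,B\subseteq B(H)$ we have $\drow(A,B)\le2\dKK(A,B)$. The constant $2$ cannot be lowered, even for finite dimensional algebras with a common unit.
\end{corollary}

\begin{proof}
Let $\gamma>\dKK(A,B)$. By Lemma~\ref{lm:convex} and the existence of an approximate unit, the unit ball of $A^n$ is the closed convex hull of the columns $a=(fx_jf)_j$, where $f\in A$ is a positive contraction and $x\in(A^+)^n$ is an isometry with invertible entries. So it suffices to approximate such a column $a$.

Apply Lemma~\ref{lm:martingale} to $x$. Then $a=T_z^*V_{sf}$, where $z_j=u_jf$. The functions $z_j$ and $sf$ take values in the unit ball of $A$. Choose a predictable family $z'$ and a function $s'$, with values in the unit ball of $B$, that are pointwise within $\gamma$ of $z$ and $sf$. By \eqref{eq:norms}, $T_{z'}^*V_{s'}$ is a contraction in $B^n$ at distance at most $2\gamma$ from $a$. The inequality follows by symmetry.

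For the second claim, let $M_n$ act by left multiplication on $L^2(M_n,\tau)$, where $\tau$ is the normalized trace. Let $p$ be the projection onto the span of the trace vector $\xi_0$, and put $k=p-e_{11}$. For a unitary $u\in M_n$ we have $u^*ku-k=\alpha-\beta$, where $\alpha=u^*pu-p$ and $\beta=u^*e_{11}u-e_{11}$ are self-adjoint contractions satisfying
\[
\|\beta\alpha\|\le\|\beta u^*\xi_0\|+\|\beta\xi_0\|\le4/\sqrt n .
\]
Expanding $(\alpha-\beta)^m$ gives $\|\alpha-\beta\|^m\le2+2^{m+2}/\sqrt n$ for every $m$. Hence the norm $\kappa_n$ of the map $x\mapsto[k,x]$ on $M_n$ satisfies $\limsup_n\kappa_n\le1$.

For real $t$ put $\sigma_t(x)=e^{itk}xe^{-itk}$, and for $t>0$ consider
\[
A=\{x\oplus x:x\in M_n\},\qquad B_t=\{\sigma_t(x)\oplus\sigma_{-t}(x):x\in M_n\}.
\]
Then $\dKK(A,B_t)\le\kappa_nt$. The column $v=(e_{11},e_{12},\dots,e_{1n})$ is an isometry, and $[k,e_{1j}]\xi_0=-2e_{1j}\xi_0$ for $j\ge2$. Applying $\sigma_{\pm t}$ entrywise, we see that the distance from $\sigma_t(v)\oplus\sigma_{-t}(v)$ to $A^n$ is at least
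\[
\tfrac12\|\sigma_t(v)-\sigma_{-t}(v)\|\ge2t\sqrt{1-1/n}-O(t^2).
\]
Let $t\to0$ and then $n\to\infty$.
\end{proof}

\noindent
The next lemma is standard, cf.\ \cite[Lemma~1.10]{Kho}. We include a proof of the form that we need.

\begin{lemma}\label{lm:unitary}
Let $A,B\subseteq B(H)$ be \Cs s containing the identity, with $A\subseteq_\gamma B$ for some $\gamma<1$. For each unitary $u\in A$ there is a unitary $u'\in B$ such that $\re(u^*u')\ge\sqrt{1-\gamma^2}$.
\end{lemma}

\begin{proof}
Take $b\in B$ with $\|u-b\|\le\gamma$. Then $b$ is invertible, so $u'=b|b|^{-1}$ is a unitary in $B$. Let $\lambda$ be in the spectrum of $u^*u'$, and choose a state $\rho$ on $B(H)$ with $\rho(u^*u')=\lambda$. Since $|\lambda|=1$, the Cauchy--Schwarz inequality gives $\rho(u^*b)=\lambda\rho(|b|)$. Thus a positive multiple of $\lambda$ lies in the closed disc of radius $\gamma$ about $1$, which forces $\re\lambda\ge\sqrt{1-\gamma^2}$. As $u^*u'$ is normal, the claim follows.
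\end{proof}

\noindent
For $0\le\gamma<1$ we put
\[
c_1(\gamma)=\sqrt{1-\gamma^2},\qquad c_n(\gamma)=1-2\gamma^2\quad(n\ge2).
\]
If $\theta=\arcsin\gamma$, these numbers are $\cos\theta$ and $\cos2\theta$. So the proposition below says that passing from unitaries to columns at most doubles the angle.

\begin{proposition}\label{prop:transfer}
Let $A,B\subseteq B(H)$ be \Cs s containing the identity, with $A\subseteq_\gamma B$ for some $\gamma<1$. For each contraction $a\in A^n$ and each $\ep>0$ there is a contraction $b\in B^n$ such that
\[
\re\langle a\xi,b\xi\rangle\ge c_n(\gamma)-\ep
\]
for all $\xi\in H$ with $\|a\xi\|=\|\xi\|=1$.
\end{proposition}

\begin{proof}
We first show that for each isometry $x\in A^n$ with invertible entries there is a contraction $x'\in B^n$ with
\begin{equation}\label{eq:acute}
\re\langle x\xi,x'\xi\rangle\ge c_n(\gamma)\qquad\text{for all unit vectors }\xi\in H .
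\end{equation}
For $n=1$ this is Lemma~\ref{lm:unitary}. For $n\ge2$, take $u$ and $s$ from Lemma~\ref{lm:martingale} and put $\theta=\arcsin\gamma$. Apply Lemma~\ref{lm:unitary} to the values of these functions, making one choice for each value. This gives a predictable family $u'$ and a function $s'$, with values in the unitary group of $B$, such that $\re(u_j^*u_j')\ge\cos\theta$ and $\re(s^*s')\ge\cos\theta$ everywhere on $\Omega$. By \eqref{eq:products},
\[
\re(T_u^*T_{u'})\ge\cos\theta,\qquad\re(V_s^*V_{s'})\ge\cos\theta,
\]
and the four operators $T_u,T_{u'},V_s,V_{s'}$ are isometries. Set $x'=T_{u'}^*V_{s'}$, a contraction in $B^n$. For a unit vector $\xi$ we have $T_ux\xi=V_s\xi$, and hence
\[
\angle(T_{u'}x\xi,V_{s'}\xi)\le\angle(T_{u'}x\xi,T_ux\xi)+\angle(V_s\xi,V_{s'}\xi)\le2\theta<\pi .
\]
Since $\langle x\xi,x'\xi\rangle=\langle T_{u'}x\xi,V_{s'}\xi\rangle$, this proves \eqref{eq:acute}.

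Now let $a$ be any contraction. By Lemma~\ref{lm:convex} there is a convex combination $\bar a=\sum_lt_ly_l$ of isometries $y_l\in A^n$ with invertible entries such that $\|a-\bar a\|\le\ep^2/2$. Put $b=\sum_lt_ly_l'$, with $y_l'$ as in \eqref{eq:acute}. If $\|a\xi\|=\|\xi\|=1$, then
\[
\sum_lt_l\|a\xi-y_l\xi\|^2=2\re\langle a\xi-\bar a\xi,a\xi\rangle\le\ep^2 .
\]
Therefore
\[
\re\langle a\xi,b\xi\rangle\ge\sum_lt_l\re\langle y_l\xi,y_l'\xi\rangle-\sum_lt_l\|a\xi-y_l\xi\|\ge c_n(\gamma)-\ep . \qedhere
\]
\end{proof}

\noindent
It was proved in \cite{FR}, extending the case $n=1$ from \cite{Ror}, that if $\sr(B)>n$, then some contraction in $B^n$ has distance $1$ from $\lg_n(B)$. We need a directional form of this statement. In its proof, the first step follows Herman and Vaserstein, \cite{HV}, and the second is a connectedness argument of the kind used by Corach and Su\'arez, \cite{CS}.

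\begin{lemma}\label{lm:obstruction}
Let $B\subseteq B(H)$ be a \Cs{} containing the identity, and assume that every state on $B$ is a vector state. If $\sr(B)>n$, then there is a contraction $b\in B^n$ with the following property. For each $w\in\lg_n(B)$ there are a unit vector $\xi\in H$ and a number $\lambda>0$ such that
\[
\|b\xi\|=1\qquad\text{and}\qquad w\xi=-\lambda\,b\xi .
\]
\end{lemma}

\begin{proof}
The set $\lg_n(B)$ is not dense and is invariant under positive scalars, so there is $x\in B^n$ with $\dist(x,\lg_n(B))>1$. Using functional calculus, put
\[
m=\max\{|x|,1\},\qquad k=\max\{1-|x|,0\},\qquad b=xm^{-1}.
\]
Then $km=k$ and $|b|=1-k$, so $b$ is a contraction. Consider the open sets
\[
\cR=\{y+zk:y\in\lg_n(B),\ z\in B^n\},\qquad
\cD=\{y\in B^n:(y,k)\in\lg_{n+1}(B)\}.
\]
We have $\lg_n(B)\subseteq\cR\subseteq\cD$. Also $b\in\cD$, because $b^*b+k^2\ge1/2$.

We claim that $b\notin\cR$. Otherwise $b+zk\in\lg_n(B)$ for some $z\in B^n$. Multiplying on the right by the invertible element $m(1+tk)^{-1}$, where $t>0$, we find that $(x+zk)(1+tk)^{-1}$ lies in $\lg_n(B)$. Its distance from $x$ is at most
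\[
\big\|\,|x|\,tk(1+tk)^{-1}\big\|+\|zk(1+tk)^{-1}\|\le1+\|z\|/t .
\]
For large $t$ this contradicts the choice of $x$.

Next we show that $\cR$ is relatively closed in $\cD$. Let $y\in\cD$ be in the closure of $\cR$, and choose $\ell\in M_{1,n}(B)$ and $h\in B$ with $\ell y+hk=1$. Take $y'\in\cR$ with $\|y'-y\|\,\|\ell\|<1$. Then $g=1+(y'-y)\ell$ is invertible in $M_n(B)$, and
\[
gy=y'-(y'-y)hk\in\cR .
\]
As $\cR$ is invariant under left multiplication by $g^{-1}$, we get $y\in\cR$.

Now let $w\in\lg_n(B)$. The segment from $w$ to $b$ starts in $\cR$ and ends in $\cD\setminus\cR$. Being connected, it cannot be contained in $\cD$. So $y=(1-t)w+tb$ lies outside $\cD$ for some $0<t<1$. The positive element $y^*y+k^2$ is then not invertible, and some state vanishes on it. By assumption this gives a unit vector $\xi$ with $y\xi=0$ and $k\xi=0$. Hence $\|b\xi\|=\|(1-k)\xi\|=1$, and $w\xi=-\lambda b\xi$ with $\lambda=t/(1-t)$.
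\end{proof}

\noindent
Before turning to the main theorem we give the example that limits it. The two algebras are extensions of $C(\T)$ by isomorphic ideals. A rotation through $\pi/6$ keeps the ideals close, and it also brings together the quotients, which are attached to different summands of the ideal. The two approximations are glued by a quasicentral approximate unit.

\begin{proposition}\label{prop:example}
There are separable \Cs s $A$ and $B$ of type I, acting non-degenerately on the same Hilbert space, such that $\dKK(A,B)\le\sqrt3/2$, $\sr(A)>1$, and $\sr(B)=1$.
\end{proposition}

\begin{proof}
Let $U$ be the bilateral shift on $H_0=\ell^2(\Z)$, let $P$ be the projection onto $\ell^2(\{0,1,2,\dots\})$, and let $\cK$ be the compact operators on $H_0$. Put
\[
E=\cst(U)+\cK,\qquad F=E\cap\{P\}',\qquad J=\cK\cap\{P\}'.
\]
On $H=H_0\oplus H_0$ define
\[
A=F\oplus\cK,\qquad B=R(J\oplus E)R^*,\qquad\text{where}\quad
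R=\frac12\begin{pmatrix}\sqrt3&-1\\1&\sqrt3\end{pmatrix}.
\]
These algebras are separable, non-degenerate, and commutative modulo the compact operators. In particular they are of type I.

Compression by $P$ is a unital $^*$-homomorphism from $F$ to $B(PH_0)$. It sends the element $PUP+(1-P)U(1-P)$ of $F$ to the unilateral shift, which is not a limit of invertible operators. So $\sr(F)>1$, and hence $\sr(A)>1$. In $E$, the operators $g(U)+k$, with $g\in C(\T)$ nowhere zero and $k\in\cK$, are dense. They are Fredholm of index zero, so they become invertible after arbitrarily small finite rank perturbations. Thus $\sr(E)=1$. Since $J\cong\cK\oplus\cK$, it follows that $\sr(B)=1$.

To estimate the distance we use the two inequalities
\begin{equation}\label{eq:rotation}
\|z-\tfrac12RzR^*\|\le\frac{\sqrt3}2,\qquad
\|(x\oplus0)-R(0\oplus x)R^*\|\le\frac{\sqrt3}2,
\end{equation}
valid for contractions $z\in B(H)$ and $x\in B(H_0)$. For the first we may assume that $z$ is unitary, by the Russo--Dye theorem. Both $R$ and $R^*$ move every unit vector through the angle $\pi/6$. So for a unit vector $\xi$ we have $\angle(z\xi,RzR^*\xi)\le\pi/3$, and
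\[
\|z\xi-\tfrac12RzR^*\xi\|^2\le\tfrac54-\cos(\pi/3)=\tfrac34 .
\]
The same argument applies with $R$ and $R^*$ interchanged. In the second inequality, the operator is the tensor product of $x$ with the difference of the projections onto two lines in $\C^2$ at angle $\pi/3$. That difference has norm $\sin(\pi/3)$.

Let $f_m\in J$ be the diagonal operator with entries $\max\{1-|j|/m,0\}$, $j\in\Z$, and put $g_m=(1-f_m^2)^{1/2}\in F$. The sequence $(f_m)$ is an approximate unit for $\cK$, and $\|[f_m,U]\|\le1/m$. Hence $f_m$ and $g_m$ asymptotically commute with every element of $E$. Let them act diagonally on $H$, where they commute with $R$, and set
\[
\Gamma_m(y,z)=f_myf_m+g_mzg_m,\qquad y,z\in B(H).
\]
Since $f_m^2+g_m^2=1$, we have
\begin{equation}\label{eq:glue}
\|\Gamma_m(y,z)\|\le\max\{\|y\|,\|z\|\}.
\end{equation}
Moreover, $\Gamma_m(y,z)\to y$ in norm whenever $y\in M_2(E)$ and $y-z$ is compact.

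Let $a=x\oplus k$ be a contraction in $A$, and put
\[
b_m=\Gamma_m\big(\tfrac12RaR^*,R(0\oplus x)R^*\big)
=R\big(\tfrac12f_mxf_m\oplus(\tfrac12f_mkf_m+g_mxg_m)\big)R^* .
\]
This is a contraction in $B$. By \eqref{eq:rotation} and \eqref{eq:glue} it lies within $\sqrt3/2$ of $\Gamma_m(a,x\oplus0)$, which converges to $a$.

Conversely, let $b=R(k\oplus y)R^*$ be a contraction in $B$. The commutator $[P,y]$ is compact, so $x=PyP+(1-P)y(1-P)$ is a contraction in $F$ with $y-x\in\cK$. Put
\[
a_m=\Gamma_m\big(\tfrac12R^*bR,\,x\oplus0\big)=(\tfrac12f_mkf_m+g_mxg_m)\oplus\tfrac12f_myf_m .
\]
This is a contraction in $A$. It lies within $\sqrt3/2$ of $\Gamma_m(b,R(0\oplus x)R^*)$, which converges to $b$. Hence $\dKK(A,B)\le\sqrt3/2$.
\end{proof}

\begin{theorem}\label{th:main}
Let $A$ and $B$ be \cstar-subalgebras of $B(H)$.
\begin{enumerate}
\item\label{I.unital} If $A$ and $B$ have a common unit and $\dKK(A,B)<1/\sqrt3$, then $\sr(A)=\sr(B)$.
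\item\label{I.one} If $A$ and $B$ have a common unit and $\dKK(A,B)<2\sqrt2/3$, then $\sr(A)=1$ if and only if $\sr(B)=1$.
\item\label{I.general} With no assumption on units, $\dKK(A,B)<1/(2\sqrt3)$ implies $\sr(A)=\sr(B)$, and $\dKK(A,B)<\sqrt2/3$ implies that $\sr(A)=1$ if and only if $\sr(B)=1$.
\end{enumerate}
Neither constant in \ref{I.general} can be replaced by a number greater than $\sqrt3/2$. In particular, \ref{I.one} fails for non-unital \Cs s.
\end{theorem}

\begin{proof}
All three parts follow from one claim: \emph{if $A$ and $B$ have a common unit, $A\subseteq_\gamma B$ and $B\subseteq_\gamma A$ for some $\gamma<1$, and $c_n(\gamma)>1/3$, then $\sr(A)\le n$ implies $\sr(B)\le n$.}

To prove the claim, pass to the universal representation of $\cst(A,B)$. This preserves the near inclusions. The common unit becomes the identity, and every state on $B$ becomes a vector state. Fix $c$ with $1/3<c<c_n(\gamma)$, and suppose that $\sr(A)\le n<\sr(B)$.

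Let $b\in B^n$ be the contraction given by Lemma~\ref{lm:obstruction}. Apply Proposition~\ref{prop:transfer} to $b$ and the near inclusion $B\subseteq_\gamma A$, with $\ep<c_n(\gamma)-c$. The contractions in $\lg_n(A)$ are dense in the unit ball of $A^n$, so after a small perturbation we obtain a contraction $a\in\lg_n(A)$ such that
\begin{equation}\label{eq:there}
\re\langle a\xi,b\xi\rangle\ge c\qquad\text{whenever }\|b\xi\|=\|\xi\|=1 .
\end{equation}
The column $v=a|a|^{-1}$ is an isometry in $A^n$, and
\[
\|2a-v\|=\big\|\,2|a|-1\,\big\|\le1 .
\]
A second application of Proposition~\ref{prop:transfer}, now to $v$ and $A\subseteq_\gamma B$, gives a contraction $w\in B^n$ with
\begin{equation}\label{eq:back}
\re\langle v\xi,w\xi\rangle\ge c\qquad\text{whenever }\|\xi\|=1 .
\end{equation}
In particular $w^*w\ge c^2$, so $w\in\lg_n(B)$.

By the choice of $b$ there are a unit vector $\xi$ and $\lambda>0$ with $\|b\xi\|=1$ and $w\xi=-\lambda b\xi$. Here $\lambda=\|w\xi\|\le1$, so \eqref{eq:back} gives $\re\langle v\xi,b\xi\rangle\le-c/\lambda\le-c$. Combining this with \eqref{eq:there}, we arrive at
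\[
1\ge\re\langle(2a-v)\xi,b\xi\rangle\ge3c>1 .
\]
This contradiction proves the claim.

If $\gamma<1/\sqrt3$, then $c_n(\gamma)>1/3$ for every $n$. If $\gamma<2\sqrt2/3$, then $c_1(\gamma)>1/3$. Taking $\gamma$ slightly larger than $\dKK(A,B)$ and applying the claim in both directions gives \ref{I.unital} and \ref{I.one}.

For \ref{I.general}, let $\gamma>\dKK(A,B)$. If $x+\mu1$ is a contraction in $A^+$, with $x\in A$ and $\mu\in\C$, then $|\mu|\le1$ and hence $\|x\|\le2$. It follows that $A^+\subseteq_{2\gamma}B^+$, and likewise $B^+\subseteq_{2\gamma}A^+$. Now apply the claim to $A^+$ and $B^+$, with $2\gamma$ in place of $\gamma$.

The last two assertions follow from Proposition~\ref{prop:example}, since $\sqrt3/2<2\sqrt2/3$.
\end{proof}

\end{document}
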